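# Quiet periods between large decorrelations in a large aging system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ independent trap models with trapping exponent $\mu<1$. We study the probability $F$ that, between the ages $t_w$ and $t_w+T$, no $k$ of them jump within the same observation lag. For fixed $k$ with $k(1-\mu)>1$, we prove that $\ln F\sim-N\mathcal J(t_w/t_*,T/t_*)$ when $N$, $t_w$ and $T$ tend to infinity in any manner. Here $t_*\propto N^{(k-1)/(k(1-\mu)-1)}$, and $\mathcal J$ is given by a variational formula that depends only on $k$ and $\mu$. For $t_w\ll t_*$, the decay in $T$ is successively exponential, stretched exponential and algebraic, and it ends on a plateau. We obtain the leading constant in each regime. For $k(1-\mu)<1$ we find $\ln F$ explicitly, to leading order, whenever $F\to0$. The results extend to the intervals between successive decorrelations and give the law of the last one.

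## I. Introduction

Aging gels and glasses relax intermittently. Light scattering and dielectric measurements show sudden losses of correlation separated by long quiet periods [1,2], and the duration of these periods can be measured.

Pitard [3] described such a sample as $N$ independent trap models [4]. A large decorrelation is then a time at which at least $k$ subsystems jump within one lag. For intervals $T\ll t_w$, Ref. [3] predicts a power law at small $k$, a stretched exponential at intermediate $k$, and an exponential for $k(1-\mu)>1$. That calculation assumes that the decorrelations obey a renewal equation, and it notes that this is only an approximation when $k<N$.

The later rigorous results that we know of keep $N$ fixed.

- When all processes must renew together, the renewal structure survives, and sharp estimates are available [5].
- Berger, Béthencourt and Tardif [6] studied $k=2$ for zero sets of Bessel processes, which are the scaling limits of the jump times. They proved that a persistence exponent exists and bounded it.
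- Profeta [7] characterized that exponent for $k=N-1$.

These exponents describe $T\to\infty$ for $k(1-\mu)<1$. They do not describe a large sample observed for a time shorter than its age, nor the case $k(1-\mu)>1$.

In other settings, long memory is known to produce stretched exponential return times [8] and persistence probabilities [9]. Variational principles for occupation profiles are known for random interlacements [10]. Our formula has a similar structure. Microscopic details enter it through one effective coupling, as they do in the Gross–Pitaevskii theory of dilute gases [11].

We solve the problem of Ref. [3] to leading exponential order for fixed $k$ and large $N$, without a renewal assumption and uniformly in age and duration. Section II defines the model, and Section III treats single events. Section IV states and proves the main results. Section V deals with the intervals between successive decorrelations, and Section VI discusses the consequences. Three technical estimates are proved in the appendices.

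## II. Definition of the model

### The sprinkling density

A subsystem starts at time $0$ and jumps after independent trapping times with density and tail

$$\psi(t)=\frac{\mu\tau_0^\mu}{(\tau_0+t)^{1+\mu}},\qquad Q(t)=(1+t/\tau_0)^{-\mu},\qquad 0<\mu<1 .$$

Let $S(t)$ be the density of jumps at time $t$, so that $1+\hat S=1/(1-\hat\psi)$. Since $\psi$ is a mixture of exponentials, $1-\hat\psi$ is a complete Bernstein function. Its reciprocal is therefore a Stieltjes function [12, Thm. 7.3]. Thus $S$ is completely monotone, and in particular log-convex.

The function $w=-S'/S$ is then positive, bounded and nonincreasing. The Tauberian and monotone density theorems [13] give

$$S(t)\sim s\,t^{\mu-1},\qquad s=\frac{\sin\pi\mu}{\pi\tau_0^\mu},\qquad t\,w(t)\to1-\mu. \tag{1}$$

### Superposition of $N$ subsystems

We take the observation lag as the unit of time. Let $n(t)$ count the subsystems that jump in $(t,t+1]$, so that the two-time correlator equals $1-n(t)/N$.

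Fix $k\ge2$. A set of $k$ subsystems has a *coincidence* at $t$ if all its members jump in $(t,t+1]$. There is a *decorrelation* at $t$ if $n(t)\ge k$. We study

$$F(t_w,T)=P\big(n(t)<k\text{ for all }t\in[t_w,t_w+T]\big). \tag{2}$$

We write

$$\alpha=k(1-\mu)-1,\qquad \sigma(t)=Ns\,t^{\mu-1},\qquad\sigma_w=\sigma(t_w),\qquad\bar T=\min(T,t_w).$$

Unless stated otherwise, $\sim$ and $o(\cdot)$ refer to an arbitrary sequence with $N,t_w,T\to\infty$. It suffices to argue along subsequences. Positive constants $c,C$ do not depend on $N,t_w,T$, and $\asymp$ means equality up to such constants.

### A Poisson construction of the jumps

We use Mandelbrot's random cutouts [14]. Place candidate points on $(0,\infty)$ at Poisson rate $S(0)$. Independently, cut out intervals $(a,a+u)$, $a>0$, with Poisson intensity $da\,(-dw(u))$.

With $t_0=0$, the times $t_1<\dots<t_n$ are all uncovered with probability

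$$\prod_i\exp\Big(-\int_0^{t_i-t_{i-1}}w\Big)=\prod_i\frac{S(t_i-t_{i-1})}{S(0)}.$$

The uncovered candidates therefore have the correlation functions $\prod_iS(t_i-t_{i-1})$ of the jump process. These are bounded by $S(0)^n$, so they determine the law.

Call an event increasing if it is preserved by adding candidates and removing cutouts. We use two published inequalities.

*Harris's inequality* [15]. Increasing events, or bounded increasing functions, are positively correlated. The same holds for decreasing ones. For renewal processes with log-convex $\psi$, this positive dependence goes back to [16].

*Janson's inequality*, in the form of Riordan and Warnke [17, Thm. 1]. For finitely many increasing events $E_i$, let $m=\sum_iP(E_i)$. Let $\Delta$ be the sum of $P(E_i\cap E_j)$ over ordered dependent pairs $i\neq j$. Then

$$P(\text{no }E_i\text{ occurs})\le\exp\big[-m/(1+\Delta/m)\big]. \tag{3}$$

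We now split the cutouts at a length $\ell\ge2$.

The *fast process* consists of the candidates not covered by cutouts of length at most $\ell$. It is stationary after time $\ell$, and parts of it more than $\ell$ apart are independent. Its density is

$$S_\ell=S(\ell)e^{\ell w(\ell)}\asymp\ell^{\mu-1}.$$

Its pair density at distance $u$ is $S_\ell S(u')e^{u'w(\ell)}\le CS_\ell S(u')$, where $u'=\min(u,\ell)$.

The *mask* $U$ is the set not covered by the longer cutouts. It is independent of the fast process, and the jumps are the points of the fast process that lie in $U$. For $\Lambda(t)=S_\ell1_U(t)$, the same calculation as above gives

$$\langle\Lambda(t_1)\cdots\Lambda(t_n)\rangle=\prod_i\tilde S(t_i-t_{i-1}). \tag{4}$$

Here $\tilde S(u)=S(u)$ for $u\ge\ell$, and $\tilde S(u)=S(\ell)e^{(\ell-u)w(\ell)}\le S(u)$ for $u\le\ell$.

For $t\ge\ell$ we also have

$$e^{-aw(\ell)}\frac{S(t)}{S_\ell}=P\big([t,t+a]\subset U\big)\le P\big([t,t+a]\text{ meets }U\big)\le e^{aw(\ell)}\frac{S(t)}{S_\ell}. \tag{5}$$

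For the equality, $t$ must be uncovered and no long cutout may start in the interval. For the last inequality, no single long cutout may cover the interval, which has probability $\exp[-\int_a^{t+a}w(\max(u,\ell))\,du]$.

## III. Quiet periods between all events

Let $\Pi(t_w,T)$ be the probability that one subsystem does not jump in $(t_w,t_w+T]$. Decomposing on the last jump gives

$$1-\Pi=\int_0^TS(t_w+u)Q(T-u)\,du,\qquad \Pi=Q(t_w+T)+\int_0^{t_w}S(u)Q(t_w+T-u)\,du .$$

Use the first formula when $T/t_w$ is bounded and the second when it diverges. This gives the classical aging law [4,13]:

$$-\ln\Pi\sim f(T/t_w),\qquad f(z)=-\ln\Big[\frac{\sin\pi\mu}{\pi}\int_0^{1/(1+z)}u^{\mu-1}(1-u)^{-\mu}du\Big]. \tag{6}$$

One has $f(z)\sim\frac{\sin\pi\mu}{\pi(1-\mu)}z^{1-\mu}$ at small $z$, and $f(z)\sim\mu\ln z$ at large $z$.

If every subsystem is frozen there is no decorrelation. Hence, for every $k$,

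$$-\ln F\le-N\ln\Pi(t_w,T+1)\sim Nf(T/t_w). \tag{7}$$

## IV. Quiet periods between decorrelations

### 1. Quantities of interest and results

Fix an integer $b$. Let $e_t$ be the probability that $k$ given subsystems have a coincidence in $[t,t+b]$, and let $e^{(\ell)}$ be the same probability for their fast processes. By (5), the ratio of $e_t/S(t)^k$ to $e^{(\ell)}/S_\ell^k$ lies between $e^{\pm k(b+1)w(\ell)}$ for all $t\ge\ell$. The two quantities therefore have a common positive limit:

$$k!\,\gamma(b)=\lim_{t\to\infty}\frac{e_t}{S(t)^k}=\lim_{\ell\to\infty}\frac{e^{(\ell)}}{S_\ell^k}. \tag{8}$$

The union bound makes $\gamma$ subadditive, so we can define

$$g=\lim_{b\to\infty}\gamma(b)/b=\inf_b\gamma(b)/b .$$

This constant involves only $k$ subsystems. Appendix A shows that $g>0$ when $\alpha>0$.

Let $L$ be the $\mu$-stable local time, that is, the inverse of a stable subordinator. We normalize it so that $dL$ has moment densities $\prod_i(u_i-u_{i-1})^{\mu-1}$, with $u_0=0$. Define

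$$\mathcal J(x,y)=\sup_v\Big\{-\ln\Big\langle\exp\Big(-k\int v^{k-1}dL\Big)\Big\rangle-(k-1)\int v^k\,du\Big\}, \tag{9}$$

where $v\ge0$ is bounded and has bounded support in $[x,x+y]$.

**Theorem 1.** *Let $\alpha>0$ and $t_*=(gs^kN^{k-1})^{1/\alpha}$. If $N,t_w,T\to\infty$ in any manner, with $T=\infty$ allowed, then*

$$-\ln F(t_w,T)\sim N\mathcal J(x,y),\qquad x=t_w/t_*,\quad y=T/t_* . \tag{10}$$

*Moreover, let $\lambda=gs\sigma_w^{k-1}\bar T^\mu=x^{-(k-1)(1-\mu)}\min(x,y)^\mu$. Then*

$$\mathcal J\sim\int_x^{x+y}u^{-k(1-\mu)}du\quad(\lambda\to0),\qquad\qquad \mathcal J\sim f\Big(\frac{\min(y,1)}x\Big)\quad(\lambda\to\infty). \tag{11}$$

The next result holds for either sign of $\alpha$. Let $D(T)$ equal $T^{\alpha/(k-1)}$, $(\ln T)^{1/(k-1)}$ or $1$, according as $\alpha>0$, $\alpha=0$ or $\alpha<0$.

**Theorem 2.** *If $N,t_w,T\to\infty$ with $T$ finite and $\sigma_w\bar T^{1-\mu}/D(T)\to\infty$, then $-\ln F\sim Nf(T/t_w)$.*

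For $\alpha<0$, (7) shows that this condition holds whenever $F\to0$.

### 2. Special case of a frozen system

We first prove Theorem 2. In view of (7), we need only an upper bound on $F$. It rests on the following estimate, proved in Appendix B.

Fix $K>0$ and $0<\eta<1$, and let $T$ be large. Condition on the past up to time $t$ and on the first jump of each subsystem after $t$. If $n$ of these first jumps occur before $t+(1-\eta)T$, then

$$P(\text{no decorrelation in }[t,t+T])\le e^{-Kn+CD(T)}, \tag{12}$$

with $C$ depending on $K$ and $\eta$.

**(a) Case $T/t_w$ bounded.** Averaging (12) over the binomial variable $n$ gives

$$F\le e^{CD(T)}\Big[1-(1-e^{-K})\big(1-\Pi(t_w,(1-\eta)T)\big)\Big]^N .$$

By assumption $D(T)=o(Nf(T/t_w))$. Use (6), and then let $K\to\infty$ and $\eta\to0$.

**(b) Case $T/t_w\to\infty$.** The assumption now reads $D(T)=o(N)$. Fix a large $R$, and consider the intervals $[t_j,t_{j+1}-1]$ with $t_j=R^jt_w$.

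At time $t_j$ a subsystem has spent at most $t_j$ in its trap. Whatever the past, it therefore remains there until $Rt_j/2$ with probability at most $(4/R)^\mu$.

Apply (12) with $\eta=1/2$ and $e^{-K}=R^{-\mu}$. Each interval is free of decorrelations with conditional probability at most $e^{o(N)}(5R^{-\mu})^N$. There are $(1+o(1))\ln(T/t_w)/\ln R$ intervals, so

$$-\ln F\ge\big(\mu-\ln5/\ln R-o(1)\big)N\ln(T/t_w).$$

Letting $R\to\infty$ proves Theorem 2. ∎

### 3. Special case of bounded $\lambda$

For the rest of Section IV, $\alpha>0$. Set

$$\Phi(r)=gr^k,\qquad \Phi^*(V)=\sup_{r\ge0}[Vr-\Phi(r)],\qquad Z(V)=\big\langle e^{-s\int VdL}\big\rangle .$$

The substitution $V(t)=\Phi'\big(\sigma(t_*)v(t/t_*)\big)$ turns (9) into

$$J:=N\mathcal J(x,y)=\sup_V\Big\{-N\ln Z(V)-\int\Phi^*(V)\,dt\Big\}, \tag{13}$$

with $V\ge0$ supported in $[t_w,t_w+T]$.

The analogue of $Z$ for the mask is $Z_\ell(V)=\langle e^{-\int V\Lambda\,dt}\rangle$. Appendix C shows that if $T/t_w$ is bounded and $1\ll\ell\ll T$, then

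$$N\,|\ln Z_\ell(V)-\ln Z(V)|=o(\sigma_wT^{1-\mu}),\qquad\text{uniformly in }0\le V\le CT^{-\mu}. \tag{14}$$

**Elementary bounds on $J$.** The Harris and Jensen inequalities give $Z_\ell(V_1+V_2)\ge Z_\ell(V_1)e^{-\int V_2S}$. Dilating time and using (14) yields

$$-N\ln Z(V_1+V_2)\le-N\ln Z(V_1)+\int V_2\,\sigma\,dt .$$

This has two consequences. First, by convexity of $\Phi^*$, replacing $V$ by $\min(V,\Phi'(\sigma))$ does not decrease the functional in (13). We may therefore assume $V\le\Phi'(\sigma_w)$. Second, for $T'<T$,

$$0\le J(t_w,T)-J(t_w,T')\le\int_{t_w+T'}^{t_w+T}\Phi(\sigma)\,dt . \tag{15}$$

In particular,

$$J\le W:=\int_{t_w}^{t_w+T}\Phi(\sigma)\,dt\asymp\sigma_w^k\bar T .$$

For a lower bound, suppose that $T/t_w$ is bounded. Take $V=\Phi'(\delta\sigma)$ with $0<\delta\le1$, and let $X=s\int VdL$. The moments of $L$ give $\langle X^2\rangle\le C\lambda\delta^{k-1}\langle X\rangle$. Since $-\ln Z\ge\langle X\rangle-\langle X^2\rangle/2$,

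$$J\ge W\big[k\delta^{k-1}(1-C\lambda\delta^{k-1})-(k-1)\delta^k\big]. \tag{16}$$

Applying this with $\bar T$ in place of $T$ and with small $\delta$ shows that $J\asymp W$ whenever $\lambda$ is bounded.

**Reduction to bounded $T/t_w$.** Divide time into blocks $B$ of length $b$. Let $E_{I,B}$ be the increasing event that the $k$-set $I$ has a coincidence in $B$. Harris's inequality and (8) give, as $t\to\infty$ and for every $T\le\infty$,

$$-\ln F(t,T)\le(1+o(1))\frac{\gamma(b)}b\int_t^{t+T+b}\sigma(u)^kdu. \tag{17}$$

Harris's inequality also gives

$$F(t,T_1+T_2)\ge F(t,T_1)F(t+T_1,T_2). \tag{18}$$

By (15), (17) and (18), replacing $T$ by $\min(T,Kt_w)$, with $K\ge1$, changes both $J$ and $\ln F$ by at most $CK^{-\alpha}W$. It does not change $\lambda$. Since $J\asymp W$, we may assume $T\le Kt_w$ and let $K\to\infty$ at the end.

**The dependent pairs.** We shall apply (3) to families of events $E_{I,B}$. Suppose that the processes have density of order $\rho$, and that dependence extends over a time $h$. Suppose also that, in each block, any $j$ subsystems belong to at most $M^{k-j}$ of the chosen sets. Appendix A shows that

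$$\Delta/m\le C\varepsilon_b+o(1)\qquad\text{if }(M\rho)^{k-1}h^\mu\to0, \tag{19}$$

where $C$ is independent of $b$, and $\varepsilon_b\to0$ as $b\to\infty$.

#### (a) Case $\lambda\to0$

Use all $k$-sets and all complete blocks, with $\rho=S(t_w)$, $M=N$ and $h=T$. By (8), $m\ge(1-o(1))W$. Equations (3), (19) and (17) give

$$\frac{1-o(1)}{1+C\varepsilon_b}\,W\le-\ln F\le(1+o(1))\frac{\gamma(b)}{gb}\,W .$$

Letting $b\to\infty$ gives $-\ln F\sim W$. Equation (16) with $\delta=1$ gives $J\sim W$. This proves (10) in this case, and the first part of (11).

#### (b) Case $\lambda\to\lambda_\infty\in(0,\infty)$

Here

$$A:=\sigma_wT^{1-\mu}\asymp\sigma_w^kT\asymp J\asymp T^{\alpha/(k-1)},\qquad \Phi'(\sigma_w)\asymp T^{-\mu}.$$

Choose $\ell=\lfloor T/\ln T\rfloor$. Then

$$S_\ell/\sigma_w\to0,\qquad\sigma_w^{k-1}\ell^\mu\to0. \tag{20}$$

Let $B^+$ be the block $B$ extended by one unit to the right. By (5),

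$$P(1_U\text{ is not constant on }B^+)=o\big(\sigma_w/(NS_\ell)\big). \tag{21}$$

We write $(n)_k=n(n-1)\cdots(n-k+1)$.

**(b1) Upper bound on $F$.** Take any $V\le\Phi'(\sigma_w)$, and let $V_B$ be its average over a complete block $B$. Condition on all masks, and let $n_B$ count the masks that contain $B^+$.

In each block, split these $n_B$ subsystems into groups of size $M=\lceil2\sigma_w/S_\ell\rceil+k$ and one smaller group. Retain $E_{I,B}$ only when $I$ lies inside a group. The retained events depend only on the fast processes.

By (20), estimate (19) applies with $\rho=S_\ell$ and $h=4\ell$, uniformly in the masks. Together with (3) and (8), it gives

$$-\ln P(\text{no decorrelation}\mid\text{masks})\ge\zeta\,b\sum_B\sum_{\text{groups}}gS_\ell^k\,(\text{group size})_k ,$$

where $\zeta=(1-o(1))/(1+C\varepsilon_b)\le1$.

Since $2^{k-1}\ge k$, a full group contributes at least

$$g(2\sigma_w)^{k-1}S_\ell M\ge V_BS_\ell M .$$

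The remaining group, of size $n$, contributes at least

$$\Phi\big(S_\ell(n-k)_+\big)\ge V_BS_\ell(n-k)-\Phi^*(V_B).$$

The inner sum is therefore at least $V_BS_\ell(n_B-k)-\Phi^*(V_B)$. This is linear in $n_B$, so the average over masks factorizes. Using $\langle Y^\zeta\rangle\le\langle Y\rangle^\zeta$ and the convexity of $\Phi^*$, we get

$$-\ln F\ge\zeta\Big[-N\ln Z'-\int\Phi^*(V)-kS_\ell\int V\Big],\qquad Z'=\Big\langle\exp\Big(-bS_\ell\sum_BV_B1_{\{B^+\subset U\}}\Big)\Big\rangle .$$

The term $kS_\ell\int V$ is $o(A)$ by (20).

The exponents in $Z'$ and $Z_\ell(V)$ differ only on the last incomplete block and on blocks where the mask is not constant. By (21), $N|Z'-Z_\ell(V)|=o(A)$. Both quantities are bounded away from zero by Jensen's inequality.

We now use (14) and take the supremum over $V$:

$$-\ln F\ge\zeta\,(J-o(A)). \tag{22}$$

**(b2) Lower bound on $F$.** Let $n_B^+$ count the masks that meet $B^+$. Harris's inequality for the fast processes and (8) give

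$$-\ln P(\text{no decorrelation}\mid\text{masks})\le(1+o(1))\,\gamma(b)S_\ell^k\sum_B(n_B^+)_k . \tag{23}$$

Consider the functional

$$J_\ell(V)=-N\ln Z_\ell(V)-\int\Phi^*(V)$$

on the nonnegative functions in $L^{k/(k-1)}[t_w,t_w+T]$. It is concave and continuous. It tends to $-\infty$ with the norm of $V$, because $-\ln Z_\ell(V)\le\int VS$. Hence it has a maximizer $V$.

Tilt each mask independently by $d\tilde P/dP=e^{-\int V\Lambda}/Z_\ell(V)$, and set $\tilde\sigma(t)=N\langle\Lambda(t)\rangle_{\tilde P}$. Optimality gives $\tilde\sigma\le(\Phi^*)'(V)$ almost everywhere, with equality where $V>0$. Where $V=0$, both sides vanish. Thus $V=\Phi'(\tilde\sigma)$.

Harris's inequality gives $\tilde\sigma\le NS$. It follows that $V\le CT^{-\mu}$ and $d\tilde P/dP\le C$.

The total relative entropy of the tilt is

$$H=-N\ln Z_\ell(V)-\int V\tilde\sigma .$$

By Jensen's inequality, $-\ln F$ is at most $H$ plus the tilted average of the right side of (23). For any $t\in B$, (21) gives

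$$S_\ell^k\langle(n_B^+)_k\rangle_{\tilde P}\le\big[NS_\ell\tilde P(U\text{ meets }B^+)\big]^k\le\big[\tilde\sigma(t)+o(\sigma_w)\big]^k .$$

Therefore

$$-\ln F\le H+\frac{\gamma(b)}b\int\tilde\sigma^k+o(A).$$

Since $V\tilde\sigma-\Phi(\tilde\sigma)=\Phi^*(V)$, we have $H+g\int\tilde\sigma^k=J_\ell(V)$. By (14) this is at most $J+o(A)$. Hence

$$-\ln F\le J+C\big(\gamma(b)/b-g\big)A+o(A). \tag{24}$$

Letting $b\to\infty$ in (22) and (24) proves (10) for bounded $\lambda$.

### 4. Generalization to all ages and durations

It remains to treat $\lambda\to\infty$. Since $\lambda\le x^{-\alpha}$, we have $x\to0$.

Suppose first that $y\to0$. The ratio $\sigma_w\bar T^{1-\mu}/D(T)$ is of order $\lambda^{1/(k-1)}$ for $T\le t_w$, and of order $y^{-\alpha/(k-1)}$ for $T\ge t_w$. It diverges in both cases, so Theorem 2 gives $-\ln F\sim Nf(y/x)$.

Suppose next that $y$ stays away from zero. Theorem 2 applies to the shorter duration $t_*/\ln(1/x)$, and gives

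$$-\ln F\ge(1-o(1))\,\mu N\ln(1/x).$$

Conversely, use (18), with (7) for a duration $t_*$ and (17) afterwards. This gives

$$-\ln F\le(1+o(1))\,\mu N\ln(1/x)+CN.$$

Thus, along every sequence with $\lambda\to\infty$,

$$-\ln F\sim Nf\big(\min(y,1)/x\big). \tag{25}$$

Finally, take any sequence $(x_n,y_n)$ with $\lambda_n\to\infty$. For each fixed $n$, the bounded case shows that $-N^{-1}\ln F(x_nt_*,y_nt_*)\to\mathcal J(x_n,y_n)$ as $N\to\infty$. Choose $N_n\ge n$ so large that the relative error is below $1/n$ and both times exceed $n$.

Equation (25) applies to this new sequence, and gives the second part of (11). Combining that with (25) for the original sequence proves (10). ∎

## V. Intervals between successive decorrelations

Experiments, and Ref. [3], measure the waiting time from an observed decorrelation. Let $G(t_w,T)$ be the probability of the event in (2), conditional on $n(t_w-1)\ge k$.

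**Theorem 3.** *For any $\alpha$ and for large $t_w$ and $T$,*

$$0\le\ln F-\ln G\le C(\sigma_w+\ln T).$$

*For $\alpha>0$, in the limit of Theorem 1,*

$$-\ln G=(1+o(1))N\mathcal J(x,y)+O(1).$$

*Proof.* Harris's inequality gives $G\le F$.

Let $q\le C\sigma_w/N$ be the probability that a subsystem jumps in $(t_w-1,t_w]$. The conditioning event has probability at most $\binom Nkq^k$. It contains the disjoint events that exactly the members of a given $k$-set $I$ jump in this window.

Condition on the first jumps of $I$ in the window. For a time $h\le T$, impose four decreasing events:

1. No other subsystem jumps in the window.
2. The other subsystems have no coincidence among themselves in $[t_w,t_w+T]$.
3. The members of $I$ do not jump again before $t_w+h+1$.
4. If $h<T$, no $k$-set meeting $I$ has a coincidence in $[t_w+h,t_w+T]$.

Apply Harris's inequality to these events, splitting the last one into $k$-sets and unit blocks. For $h$ larger than a constant, this gives

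$$G\ge e^{-C\sigma_w}F\;Q(h+2)^k\,e^{-CY},\qquad Y=\sum_{j=1}^k\int_h^{T+1}S(u)^j\sigma(t_w+u)^{k-j}du,$$

with $Y$ replaced by $0$ if $h=T$. The choice $h=T$ proves the first claim. Now let $\alpha>0$.

If $\lambda\le1$, take $h$ constant. The range $u\le\bar T+1$ contributes $O(1)$ to $Y$, by (A2) below. If $T>t_w$, the rest contributes at most $CN^{k-1}t_w^{-\alpha}\le C\lambda$. Also $\sigma_w\to0$, so $\ln G=\ln F+O(1)$.

If $\lambda>1$, take $h=\min(T,t_*)$. Then $Y\le CN^{k-1}t_*^{-\alpha}=O(1)$, and the loss is $O(\sigma_w+\ln h)$. Section IV shows that $-\ln F\ge c\,\sigma_w\bar T^{1-\mu}$, which is much larger than $\sigma_w$. This lower bound is at least $cT^{\alpha/(k-1)}$ when $T\le t_w$, and at least $cN$ otherwise. It therefore also dominates $\ln h$. ∎

## VI. Discussion and conclusion

Let $k(1-\mu)>1$ and $t_w\ll t_*$, and put $T_c=(gs\sigma_w^{k-1})^{-1/\mu}$. Then $T_c\ll t_w$, and Theorem 1 gives four regimes at large $T$.

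| Duration | Leading term of $-\ln F$ | Behaviour |
|---|---|---|
| $T\ll T_c$ | $g\sigma_w^kT$ | exponential |
| $T_c\ll T\ll t_w$ | $\sigma_w\tau_0^\mu T^{1-\mu}/(1-\mu)$ | stretched exponential |
| $t_w\ll T\ll t_*$ | $\mu N\ln(T/t_w)$ | power law |
| $T\gg t_*$ | $\mu N\ln(t_*/t_w)$ | plateau |

The first regime exists when $\sigma_w\ll1$. Beyond $T_c$, freezing the sample costs less than avoiding coincidences at normal activity, so the leading term no longer depends on $k$ until the plateau. The function $\mathcal J$ describes the crossovers.

For $t_w\gg t_*$, one has $-\ln F\sim W$ for all large $T$. Taking $T=\infty$ shows that the time of the last decorrelation has a Fréchet limit:

$$P\Big(t_{\rm last}<z\,\big[g(Ns)^k/\alpha\big]^{1/\alpha}\Big)\to e^{-z^{-\alpha}}\qquad(N\to\infty).$$

For fixed $k$, these results revise the classification proposed in Ref. [3].

- For $k(1-\mu)>1$, the exponential rate decreases with age as $t_w^{-k(1-\mu)}$, and the exponential law ends at $T_c$.
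- For $k(1-\mu)<1$ and $T\ll t_w$, the interval distribution has a stretched exponential tail as soon as $\sigma_wT^{1-\mu}\gg\ln T$.
- The stretching exponent is $1-\mu$ for every $k$.

They also confirm one proposal of Ref. [3]. In the first two regimes, size and age enter only through $\sigma_w$, which is proportional to the effective number of subsystems $N(\tau_0/t_w)^{1-\mu}$. That scaling, found there for single events, thus holds for decorrelations too. The exponent $\mu N$, which Theorem 2 also gives for $\alpha<0$, agrees with the large-$N$ value suggested in [6] for Bessel processes.

The theorems give $\ln F$ to leading order and do not determine prefactors. They do not cover thresholds $k$ that grow with $N$. At the marginal value $k(1-\mu)=1$, they cover only the range of Theorem 2.

## Appendix A: Dependent pairs

Take independent jump processes or fast processes, and a finite family $\mathcal F$ of pairs $(I,B)$. Assume the following.

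- The density is at most $C\rho$, and the pair density at distance $u\le h+2$ is at most $C\rho S(u)$.
- Two events are independent unless they share a subsystem and their blocks lie in a common interval of length $h$.
- In each block, any $j$ subsystems belong to at most $M^{k-j}$ chosen sets.
- Each event has probability at least $cb\rho^k$.

In our applications the last condition follows from (8). For $b=1$ it uses $\gamma(1)>0$, and for general $b$ it uses $\gamma(b)\ge gb$.

Divide the blocks into unit cells. A coincidence in the cell $[a,a+1]$ requires each member to have a point in $(a,a+2]$. One process meets one such interval with probability at most $C\rho$. It meets two of them, at distance $u$, with probability at most $C\rho S(u)$. So if $|I\cap I'|=j\ge1$,

$$P(E_{I,B}\cap E_{I',B'})\le C\rho^{2k-j}\sum_{a\in B,\,a'\in B'}S(|a-a'|)^j .$$

For $j<k$ there are at most $CM^{k-j}$ choices of $I'$ in each block. For $j=k$ the blocks must differ, and at most $2\min(b,u)$ pairs $a\in B$, $a'\notin B$ are at distance $u$.

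Write $I_j(h)=\int_0^hS^j$. Summing and dividing by $m\ge c|\mathcal F|b\rho^k$ gives

$$\frac\Delta m\le C\sum_{1\le u\le h}S(u)^k\min(1,u/b)+C\sum_{j=1}^{k-1}(M\rho)^{k-j}I_j(h). \tag{A1}$$

Hölder's inequality and (1) give

$$I_j\le I_1^{(k-j)/(k-1)}I_k^{(j-1)/(k-1)},\qquad I_1(h)\le Ch^\mu. \tag{A2}$$

If $\alpha>0$, then $I_k(\infty)<\infty$, and $\varepsilon_b=\sum_{u\ge1}S(u)^k\min(1,u/b)$ tends to zero. This proves (19).

To see that $g>0$, take $b=1$, one $k$-set, and $n$ consecutive blocks starting at $t\to\infty$. Then (A1) gives $\Delta/m\le C+o(1)$, with $C$ independent of $n$. Equations (3) and (8) yield $\gamma(n)\ge n\gamma(1)/(1+C)$.

## Appendix B: Proof of (12)

Each of the $n$ subsystems restarts at its first jump. Construct its future by cutouts from that time on. Add short cutouts starting earlier, so that its fast process is stationary. This only removes jumps.

Let $\ell=\lfloor\varepsilon T\rfloor$. Divide $[t,t+T]$ into stretches of length $\ell$ and keep every third one. Given the masks, the kept stretches are independent. Call a subsystem *present* in a stretch if its mask contains that stretch and the following unit of time.

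Suppose that $M\ge kD(T)$ subsystems are present in a stretch. Apply (3) and (A1) to all their $k$-sets, with $b=1$, $h=\ell$ and $\rho=S_\ell$. We have

$$m\ge c(M\rho)^k\ell,\qquad I_1(\ell)\le C\rho\ell,\qquad I_k(\ell)\le C\rho^k\ell D(T)^{k-1}.$$

By (A2), $I_j(\ell)\le C\rho^j\ell D(T)^{j-1}$. Hence

$$\frac m{1+\Delta/m}\ge c\min_{1\le j\le k}\frac{(M\rho)^j\ell}{I_j(\ell)}\ge c\min_{1\le j\le k}\frac{M^j}{D(T)^{j-1}}\ge cM .$$

So for every $M$, the stretch is free of decorrelations with probability at most $e^{-c(M-kD(T))}$, where $c$ does not depend on $\varepsilon$.

Let $X_i$ count the kept stretches in which subsystem $i$ is present. Multiplying over stretches and averaging over masks gives

$$P(\text{no decorrelation})\le e^{CD(T)/\varepsilon}\prod_{i=1}^n\langle e^{-cX_i}\rangle .$$

It remains to show that $X_i\to\infty$ in probability as $\varepsilon\to0$, uniformly for large $T$.

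The mask alternates between independent on and off periods. The on periods are exponential with rate $w(\ell)\asymp1/\ell$. Let $p(u)$ be the probability that an off period is longer than $u\ge\ell$. At most one such period can start within a time $u$ of the restart, and during that time the mask is on with probability at least $S(u)/S_\ell$. Therefore

$$1\ge p(u)\,w(\ell)\,u\,S(u)/S_\ell,\qquad\text{so that}\qquad p(u)\le C(\ell/u)^\mu .$$

Any fixed number of cycles thus ends within a time $\eta T$ with probability tending to one as $\varepsilon\to0$. Independently, each on period exceeds $5\ell$ with probability bounded below, and it then contains a kept stretch with its extra unit.

This proves the claim about $X_i$. Choosing $\varepsilon$ so that $\langle e^{-cX_i}\rangle\le e^{-K}$ gives (12).

## Appendix C: Proof of (14)

By (4) and the moments of $L$, both $1-Z_\ell(V)$ and $1-Z(V)$ have the form

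$$\sum_{n\ge1}(-1)^{n+1}\int_{t_1<\dots<t_n}\prod_{i=1}^nV(t_i)\,\kappa(t_i-t_{i-1})\,dt_i ,\qquad t_0=0 .$$

The kernels are $\kappa=\tilde S$ and $\kappa(u)=su^{\mu-1}$ respectively. Both are at most $Cu^{\mu-1}$. For $V\le CT^{-\mu}$, the $n$th term is therefore bounded by

$$(T/t_w)^{1-\mu}\,\frac{C^n}{\Gamma(1+(n-1)\mu)},$$

which is summable.

The ratio of the two kernels tends to one uniformly on $u\ge\ell$, and this range includes $t_1\ge t_w$. For fixed $n$, the region where some later gap is shorter than $\ell$ contributes $O\big((T/t_w)^{1-\mu}(\ell/T)^\mu\big)$.

Dominated convergence gives $|Z_\ell-Z|=o\big((T/t_w)^{1-\mu}\big)$, uniformly in $V$. Both quantities are bounded away from zero by Jensen's inequality. Since $N(T/t_w)^{1-\mu}=\sigma_wT^{1-\mu}/s$, (14) follows.

## References

[1] L. Cipelletti, H. Bissig, V. Trappe, P. Ballesta and S. Mazoyer, J. Phys.: Condens. Matter **15**, S257 (2003).

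[2] L. Buisson, L. Bellon and S. Ciliberto, J. Phys.: Condens. Matter **15**, S1163 (2003).

[3] E. Pitard, *Finite-size effects and intermittency in a simple aging system*, arXiv:cond-mat/0409323.

[4] C. Monthus and J.-P. Bouchaud, J. Phys. A **29**, 3847 (1996).

[5] K. S. Alexander and Q. Berger, *Local asymptotics for the first intersection of two independent renewals*, Electron. J. Probab. **21** (2016).

[6] Q. Berger, L. Béthencourt and C. Tardif, *On joint returns to zero of Bessel processes*, arXiv:2406.19344.

[7] C. Profeta, *On the simultaneous zeroes of Bessel processes*, arXiv:2610.25990.

[8] A. Bunde, J. F. Eichner, J. W. Kantelhardt and S. Havlin, Phys. Rev. Lett. **94**, 048701 (2005).

[9] A. Dembo and S. Mukherjee, *Persistence of Gaussian processes: non-summable correlations*, Probab. Theory Relat. Fields **169** (2017).

[10] X. Li and A.-S. Sznitman, arXiv:1304.7477; A.-S. Sznitman, arXiv:1906.05809.

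[11] E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).

[12] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions* (De Gruyter, 2012).

[13] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, 1971), Chaps. XIII and XIV.

[14] B. B. Mandelbrot, Z. Wahrsch. Verw. Gebiete **22**, 145 (1972); P. J. Fitzsimmons, B. Fristedt and L. A. Shepp, *ibid.* **70**, 175 (1985).

[15] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Thm. 20.4.

[16] R. M. Burton and E. Waymire, Ann. Probab. **14**, 1272 (1986).

[17] O. Riordan and L. Warnke, *The Janson inequalities for general up-sets*, arXiv:1203.1024.
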